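\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\renewcommand\P{\mathcal P}
\newcommand\M{\mathcal M}
\newcommand\NN{\mathbb N}
\newcommand\ol{\overline}
\newcommand\sub{\subseteq}
\newcommand\op{\oplus}
\newcommand\ot{\otimes}
\newcommand\IFF{\quad\Leftrightarrow\quad}

\begin{document}

\title[Representing partitions over idempotent semirings]{The faithful representation of the partition category over idempotent semirings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
East, Johnson and Kambites have shown that, over every non-trivial idempotent semiring, the partition category admits a faithful involutive tensor representation in which the object $n$ has dimension $2^n$. We prove this directly from the definitions. Multiplicativity, the only substantial point, becomes a chain of three equivalences. It requires no case analysis, no construction of an intermediate set, and no counting of floating components.
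\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sect:intro}

Set partitions have long been studied through their action on tensor powers of a vector space. The action was found by Brauer \cite{Brauer} for partitions into pairs, and by Martin \cite{Martin} and Jones \cite{Jones} in general. Its matrices have entries $0$ and $1$, and they multiply as the partitions do, up to a scalar factor. Over a semiring in which $1+1=1$ the scalar disappears. The main theorem of East, Johnson and Kambites \cite[Theorem 3.11]{EJK} says that the two-dimensional case then gives a faithful representation $a\mapsto\ol a$ of the partition category $\P$, compatible with the involution and the tensor operation. The purpose of this note is to simplify the proof.

The substance of the theorem is the identity $\ol{ab}=\ol a\,\ol b$, and the literature offers several routes to it. The proof in \cite{EJK} classifies the sets that contribute to an entry of $\ol a\,\ol b$. It constructs the least such set, and checks four cases in one direction and three in the other \cite[Lemma 3.10]{EJK}. For the Boolean semiring, functoriality and faithfulness were proved earlier by Do\v sen and Petri\'c \cite[Section 5]{DP1}, who also construct an intermediate object and verify it by cases; see also \cite{DP2}. Closely related functors have been obtained from a presentation by generators and relations \cite[Section 2]{Comes}, and from the general theory of corelations \cite[Proposition 7.1]{BF}.

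The simplest earlier argument known to us is that of Comes and Ostrik \cite[Proposition 2.8]{CO}, for the classical product formula in characteristic $0$ (see also \cite[Proposition 1.9]{BS}). They consider colourings that are constant on connected components, and observe that
\begin{enumerate}[label=(\alph*)]
\item matching colourings of $a$ and $b$ are the colourings of the product graph,
\item these restrict to colourings of $ab$,
\item every colouring of $ab$ extends to the product graph, and
\item the extensions are counted by the colourings of the floating components.
\end{enumerate}
The result is an identity of integer matrices, which can then be mapped into an idempotent semiring.

Our proof is a shortening of this last route. We keep observation (a). We describe a partition by the family of all unions of its blocks, so that (b) and (c) become a single instance of the distributive law for sets. Step (d) and the passage through the integers are dropped, and floating components need not even be defined. The saving over \cite{CO} is modest, since that argument is already brief; compared with \cite{EJK} and \cite{DP1}, all of the constructions and case analysis are gone. Neither the theorem nor the matrices are new.

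Section \ref{sect:prelim} fixes the definitions. Section \ref{sect:main} proves the theorem (Theorem \ref{thm:main}), along with the accompanying statement from \cite{EJK} that its dimensions are least possible. Section \ref{sect:float} shows that the count we have avoided is easily recovered afterwards, and Section \ref{sect:end} comments on the scope of the argument. No proof relies on a result from the literature.

\section{Preliminaries}\label{sect:prelim}

This section contains only definitions, with notation as in \cite{EJK}. For $n\in\NN=\{0,1,2,\ldots\}$ put $[n]=\{1,\ldots,n\}$. For $X\sub\NN$, let $X'$ and $X''$ be disjoint copies of $X$, and let $X+m=\{x+m:x\in X\}$.

\subsection{The partition category}

The objects of $\P$ are the natural numbers, and the hom-set $\P_{m,n}$ consists of the set partitions of $[m]\cup[n]'$. A partition is represented by any graph on this set whose connected components are its blocks. We regard components as sets of vertices.

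Let $a\in\P_{m,n}$ and $b\in\P_{n,t}$. Rename each vertex $i'$ of $a$, and each vertex $i$ of $b$, as $i''$. The edges of the two graphs together then form the \emph{product graph} $\Pi(a,b)$, on the vertex set $[m]\cup[n]''\cup[t]'$. The blocks of the \emph{product} $ab\in\P_{m,t}$ are the non-empty intersections of $[m]\cup[t]'$ with the components of $\Pi(a,b)$. The identity $\iota_n$ has blocks $\{i,i'\}$ for $i\in[n]$, and $\P_n=\P_{n,n}$ is the \emph{partition monoid}.

The \emph{involution} $a\mapsto a^*$ exchanges dashed and undashed vertices. For $a\in\P_{m,n}$ and $b\in\P_{s,t}$, the \emph{tensor sum} $a\op b\in\P_{m+s,n+t}$ is the disjoint union of $a$ with the copy of $b$ given by $i\mapsto i+m$ and $j'\mapsto(j+n)'$.

\subsection{Semirings and matrices}

Throughout, $K$ is a semiring with $0$ and $1$, not necessarily commutative, and \emph{non-trivial} in the sense that $0\ne1$. It is \emph{idempotent} if $1+1=1$. In that case a finite sum of zeros and ones equals $1$ if some term is $1$, and equals $0$ otherwise.

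The category $\M(K)$ has the natural numbers as objects, and the $k\times l$ matrices over $K$ as morphisms $k\to l$. We write $A^T$ for the transpose and $A\ot B$ for the Kronecker product. The rows and columns of a $2^m\times2^n$ matrix will be labelled by the subsets of $[m]$ and $[n]$, listed in the lexicographic order of their characteristic vectors. If $A$ is $2^m\times2^n$ and $B$ is $2^s\times2^t$, the definition of the Kronecker product then reads
\begin{equation}\label{eq:kron}
(A\ot B)_{X\cup(U+m),\,Y\cup(V+n)}=A_{X,Y}B_{U,V},
\end{equation}
for $X\sub[m]$, $Y\sub[n]$, $U\sub[s]$ and $V\sub[t]$.

\subsection{Representations}

A \emph{representation} of $\P$ over $K$ is a functor $\P\to\M(K)$, written to the right of its argument. It is \emph{faithful} if it is injective on both objects and morphisms, \emph{involutive} if it carries ${}^*$ to ${}^T$, and a \emph{tensor} representation if it carries $\op$ to $\ot$.

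\section{The representation of the partition category}\label{sect:main}

\subsection{Unions of blocks}

For a graph $\Gamma$, let $\Sigma(\Gamma)$ be the family of all unions of components of $\Gamma$, the empty union included. For any set $S$ of vertices,
\begin{equation}\label{eq:edge}
S\in\Sigma(\Gamma)\IFF\text{no edge of $\Gamma$ has exactly one end in $S$.}
\end{equation}
Indeed, both ends of an edge lie in the same component, and conversely a path can leave $S$ only along such an edge. For a partition $a$, the family $\Sigma(a)$ consists of the unions of blocks, whichever graph is used to represent $a$.

\begin{defn}[{\cite[Definition 3.1]{EJK}}]
For $a\in\P_{m,n}$, let $\ol a$ be the $2^m\times2^n$ zero-one matrix over $K$ determined by
\[
\ol a_{X,Y}=1\IFF X\cup Y'\in\Sigma(a).
\]
\end{defn}

\begin{ex}
Let $a\in\P_{1,2}$ have blocks $\{1,1'\}$ and $\{2'\}$. With rows $\emptyset,\{1\}$ and columns $\emptyset,\{2\},\{1\},\{1,2\}$, we have
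\[
\ol a=\begin{pmatrix}1&1&0&0\\0&0&1&1\end{pmatrix}
\qquad\text{and}\qquad
\ol a\,\ol{a^*}=\begin{pmatrix}1+1&0\\0&1+1\end{pmatrix}.
\]
Since $aa^*=\iota_1$, products can be preserved only if $K$ is idempotent.
\end{ex}

We first check the routine properties. These make up \cite[Proposition 3.3]{EJK}, and we verify them in essentially the same way.

\begin{prop}\label{prop:basic}
The map $a\mapsto\ol a$ is injective, sends identities to identities, and carries ${}^*$ to ${}^T$ and $\op$ to $\ot$.
\end{prop}

\begin{proof}
The matrix $\ol a$ determines $\Sigma(a)$, whose minimal non-empty members are the blocks of $a$. This gives injectivity. For the other three claims, note that
\begin{align*}
X\cup Y'\in\Sigma(\iota_n)&\IFF X=Y,\\
Y\cup X'\in\Sigma(a^*)&\IFF X\cup Y'\in\Sigma(a),
\end{align*}
and that a union of blocks of $a\op b$ is a union of blocks of $a$ together with a shifted union of blocks of $b$. The last statement says that the entry of $\ol{a\op b}$ in the position displayed in \eqref{eq:kron} is $\ol a_{X,Y}\ol b_{U,V}$.
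\end{proof}

\subsection{The main theorem}

\begin{thm}[{\cite[Theorem 3.11]{EJK}}]\label{thm:main}
Over any non-trivial idempotent semiring $K$, the assignments $n\mapsto2^n$ and $a\mapsto\ol a$ define a faithful involutive tensor representation $\P\to\M(K)$. Consequently, every partition monoid $\P_n$ embeds in the monoid of $2^n\times2^n$ matrices over $K$, with its involution represented by transposition.
\end{thm}

\begin{proof}
The map $n\mapsto2^n$ is injective. In view of Proposition \ref{prop:basic}, we need only prove that $\ol{ab}=\ol a\,\ol b$ for $a\in\P_{m,n}$ and $b\in\P_{n,t}$. Put $\Pi=\Pi(a,b)$ and $W=[m]\cup[t]'$, and let $X$, $Z$ and $Y$ range over the subsets of $[m]$, $[n]$ and $[t]$, respectively.

The blocks of $ab$ are the non-empty sets $C\cap W$ with $C$ a component of $\Pi$. Since intersection distributes over unions,
\begin{equation}\label{eq:trace}
\Sigma(ab)=\{S\cap W:S\in\Sigma(\Pi)\}.
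\end{equation}
The edges of $\Pi$ are those of $a$ together with those of $b$, so \eqref{eq:edge} gives
\begin{equation}\label{eq:glue}
X\cup Z''\cup Y'\in\Sigma(\Pi)\IFF X\cup Z'\in\Sigma(a)\ \text{ and }\ Z\cup Y'\in\Sigma(b).
\end{equation}
Therefore
\begin{align*}
\ol{ab}_{X,Y}=1
&\IFF X\cup Z''\cup Y'\in\Sigma(\Pi)\text{ for some }Z&&\text{by \eqref{eq:trace}}\\
&\IFF \ol a_{X,Z}=\ol b_{Z,Y}=1\text{ for some }Z&&\text{by \eqref{eq:glue}}\\
&\IFF (\ol a\,\ol b)_{X,Y}=1&&\text{as $K$ is idempotent.}
\end{align*}
Both $\ol{ab}$ and $\ol a\,\ol b$ are zero-one matrices, so they are equal.
\end{proof}

\subsection{Minimality of the dimensions}

The dimensions in Theorem \ref{thm:main} cannot be lowered \cite[Theorem 3.14]{EJK}. Because faithfulness includes injectivity on objects, both here and in \cite{EJK}, this can be seen without using the involution.

\begin{prop}
If $\psi$ is a faithful tensor representation of $\P$ over any semiring, then $d=1\psi$ is at least $2$, and $n\psi=d^n$ for every $n\in\NN$.
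\end{prop}

\begin{proof}
Applying $\psi$ to $\iota_{m+n}=\iota_m\op\iota_n$ gives $(m+n)\psi=(m\psi)(n\psi)$. Thus $d=1\psi\ne2\psi=d^2$, so $d\geq2$. Then $d=(0\psi)d$ gives $0\psi=1$, and induction gives $n\psi=d^n$.
\end{proof}

\section{Floating components}\label{sect:float}

The classification in \cite[Lemma 3.10]{EJK} is also used to represent the twisted partition categories \cite[Theorems 4.1 and 4.3]{EJK}. What those proofs need from it is the classical formula below. It follows from \eqref{eq:trace} and \eqref{eq:glue}, neither of which involves $K$, on restoring step (d) of Comes and Ostrik.

In the notation of the proof of Theorem \ref{thm:main}, call a component of $\Pi$ \emph{floating} if it is disjoint from $W$, and let $\Phi(a,b)$ be the number of such components.

\begin{prop}
Over any semiring, $\ol a\,\ol b=2^{\Phi(a,b)}\,\ol{ab}$ for all composable $a,b\in\P$, where $2$ denotes $1+1$.
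\end{prop}

\begin{proof}
By \eqref{eq:glue}, the entry $(\ol a\,\ol b)_{X,Y}$ is the number, read in $K$, of sets $S\in\Sigma(\Pi)$ with $S\cap W=X\cup Y'$. By \eqref{eq:trace}, such a set exists precisely when $\ol{ab}_{X,Y}=1$. Two members of $\Sigma(\Pi)$ have the same intersection with $W$ if and only if they contain the same non-floating components. So if there is one such set, there are exactly $2^{\Phi(a,b)}$.
\end{proof}

\section{Concluding remarks}\label{sect:end}

The identity $\ol{ab}=\ol a\,\ol b$ rests on three definitions: the product of partitions, the product graph, and the product of matrices. The three equivalences in the proof of Theorem \ref{thm:main} use these once each, in that order.

Since nothing is counted, the same equivalences hold when $[m]$, $[n]$ and $[t]$ are replaced by arbitrary sets, provided that zero-one matrices are read, and composed, as binary relations. Thus the partition monoid on any set embeds in the monoid of binary relations on its power set. Infinite sets are also covered by the longer argument of \cite{DP2}, whereas the route through integer matrices requires finiteness.

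Finally, we never used the associativity of the product in $\P$. It therefore follows from the injectivity and multiplicativity of $a\mapsto\ol a$, which is how Do\v sen and Petri\'c establish it in \cite{DP1}.

\end{document}
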